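\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assu}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Dl}{\overline{D}_{\mathrm{lb}}}
\newcommand{\mse}{\mathsf{mse}_{\mathsf{opt}}}
\newcommand{\bs}{\beta^\star}
\newcommand{\gs}{\gamma^\star}
\newcommand{\Var}{\mathrm{Var}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of Logarithmic Minimax Regret for Sampling the Wiener Process under Unknown Delay Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sensor samples a Wiener process and sends the samples to a remote estimator over a channel whose delay distribution is unknown. Tang, Sun and Tassiulas proposed an online threshold policy for this problem. Their main result is that its cumulative mean squared error (MSE) regret after $k$ samples is $\mathcal{O}(\ln k)$, and that every policy has worst-case regret $\Omega(\ln k)$. We give a short proof of this result and of the accompanying convergence theorems, for the same algorithm and under the same moment assumption. Completing a square turns the regret of each frame into the squared error of an estimate of the optimal threshold. The upper bound then follows from Jensen's inequality and an induction, and the lower bound follows from the variance of a Beta distribution. Both bounds are explicit, hold for every $k$, and apply to the same class of delay distributions.
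\end{abstract}

\begin{IEEEkeywords}
Remote Estimation, Online Learning, Stochastic Approximation, Minimax Regret
\end{IEEEkeywords}

\section{Introduction}
A controller that tracks a moving object through a network always acts on old measurements. How much this hurts depends on the delay of the network, and also on when the sensor takes its samples. The delay statistics are seldom known in advance, so the sensor has to learn good sampling times while the system runs.

The Age of Information (AoI) measures how old the newest received sample is \cite{kaul}. To keep it small, it can be better to leave the channel idle for a while than to sample at once \cite{wait}. For a Wiener source and the MSE criterion, Sun, Polyanskiy and Uysal \cite{spu} showed that the sensor should wait until the channel is free and the estimation error has reached a threshold. The threshold depends on the delay distribution.

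When this distribution is unknown, the threshold can be learned by stochastic approximation \cite{rm}. Neely \cite{neely} analyzed such a scheme for renewal systems. Online samplers for AoI are studied in \cite{tsai,aoi}, and a sampler for the Ornstein--Uhlenbeck process in \cite{ou}. The algorithms of \cite{neely,aoi,ou} rely on a known upper bound for the parameter being learned. Tang, Sun and Tassiulas \cite{tst} treated the Wiener process without such a bound, which is harder because the update grows quadratically in the iterate. Their analysis uses the ordinary differential equation (ODE) method \cite{ky} twice, a drift argument from heavy-traffic theory, and Le Cam's method together with a functional optimization problem. It is the only proof of their theorems that we know.

In this paper, we prove Theorems 1--4 and Corollary 1 of \cite{tst} without these tools, keeping the same numbering. The contributions are as follows:
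\begin{itemize}
\item We write the regret of each frame as a difference of two squares (Lemma~\ref{lem:regret}). This one formula gives both the upper and the lower estimate of the regret, and no optimal stopping problem has to be solved. It refines the frame decomposition used in \cite{spu,tst}.
\item We separate the noise of the update from its drift by one application of Jensen's inequality (Lemma~\ref{lem:step}). Almost sure convergence, the mean square rate and the $\mathcal{O}(\ln k)$ regret all follow from the resulting one-step bound. The observations that the noise has bounded variance, and that truncation at zero limits the overshoot, come from \cite{tst}.
\item We prove the converse using delays with two values (Theorem~\ref{thm:converse}). When the delay is zero, the squared increment between the two samples is itself an estimate of the optimal threshold, and its Bayes risk can be bounded in closed form. Reducing a logarithmic converse to Bernoulli estimation is an idea of Hazan and Kale \cite{hk}, which was brought to renewal systems in \cite{neely}. Averaging over a prior is also standard, usually through the van Trees inequality \cite{bm,at}.
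\end{itemize}

\section{System Model and Problem Formulation}
\subsection{System Model}
The source $X_t$ is a standard Wiener process with $X_0=0$. Sample $k$ is taken at time $S_k$, with $S_1=0$, and is delivered and acknowledged at time $S_k+D_k$. The delays $D_k\geq0$ are i.i.d.\ with distribution $\Pd$ and mean $\Db$, and are independent of $X$. After the acknowledgment the sensor waits for a time $W_k\geq0$. Frame $k$ is the interval $[S_k,S_{k+1})$, and its length is $L_k=D_k+W_k$. As in the theorems of \cite{tst}, the sampling frequency is unconstrained, and we make the following assumption.

\begin{assu}\label{assu}
The delay satisfies $\Db\geq\Dl>0$ and $\E[D^4]\leq B<\infty$. The sensor knows $\Dl$, but does not need to know $B$.
\end{assu}

Let $\mathcal{P}$ be the class of distributions that satisfy Assumption~\ref{assu} for given $\Dl$ and $B$.

A policy may use a random seed $\omega$ that is independent of the source and the delays. Let $(\mathcal{F}^k_t)_{t\geq0}$ be the right-continuous filtration generated by $\omega$, $D_1,\dots,D_k$ and $(X_s)_{s\leq t}$. A policy in $\Pi_h$ is a rule, the same for every $\Pd$, that selects each $S_{k+1}\geq S_k+D_k$ as a stopping time of $(\mathcal{F}^k_t)$. We require $\E[S_k]<\infty$ for all $k$, since the regret below is otherwise undefined. The history before frame $k$ is $\mathcal{H}_{k-1}:=\mathcal{F}^{k-1}_{S_k}$, and $\E_k[\cdot]:=\E[\cdot|\mathcal{H}_{k-1}]$.

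\subsection{MMSE Estimation}
The estimate $\hat X_t$ is the most recently delivered sample, and is $0$ before the first delivery. For frame $k$, define
\begin{align*}
\xi_k&:=(X_{S_k+D_k}-X_{S_k})^2, & V_k&:=(X_{S_{k+1}}-X_{S_k})^2, & C_k&:=\int_{S_k}^{S_{k+1}}(X_t-\hat X_t)^2\,\mathrm{d}t,
\end{align*}
and let $V_0:=0$. By the strong Markov property, $\xi_k$ is independent of $\mathcal{H}_{k-1}$. It is distributed as $\xi:=DN^2$, where $N$ is standard normal and independent of $D\sim\Pd$. Hence
\begin{equation}\label{eq:moments}
\E[\xi]=\Db,\qquad \E[\xi^2]=3\E[D^2]\leq3\sqrt B,\qquad \E[\xi^4]=105\E[D^4]\leq105B.
\end{equation}

\subsection{Problem Formulation}
Let $\mse$ be the smallest long-run average MSE that is achievable when $\Pd$ is known. The regret of a policy after $k$ frames is
\begin{equation}\label{eq:regret}
\Delta_k:=\E\left[\int_0^{S_{k+1}}(X_t-\hat X_t)^2\,\mathrm{d}t\right]-\mse\,\E[S_{k+1}].
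\end{equation}
The problem is to determine the growth of $\inf_{\pi\in\Pi_h}\sup_{\Pd}\Delta_k$. The condition $W_k\geq0$, which is also in force in \cite{tst}, is needed here: a sensor that queued $k+1$ samples at time $0$ would have $\Delta_k=0$.

\section{Problem Solution}
Subsection~\ref{sec:known} describes the benchmark, and Subsection~\ref{sec:reform} rewrites the regret. The algorithm is recalled in Subsection~\ref{sec:alg}, and the theorems are stated in Subsection~\ref{sec:theory}.

\subsection{The Optimal Threshold with Known $\Pd$}\label{sec:known}
Write $\|\cdot\|$ for the $L^2$ norm. For $\beta\geq0$, let
\[
l(\beta):=\E[\max\{\xi,\beta\}],\qquad q(\beta):=\tfrac16\E[\max\{\xi,\beta\}^2],
\]
and
\begin{equation}\label{eq:h}
h(\beta):=3q(\beta)-\beta l(\beta)=\tfrac12\left(\|(\xi-\beta)^+\|^2-\beta^2\right).
\end{equation}

\begin{lemma}\label{lem:root}
The function $h$ has a unique root $\bs$, and $\frac12\|\xi\|\leq\bs\leq\|\xi\|$. Moreover, $h(\beta)$ has the sign of $\bs-\beta$, and $|h(\beta)|\geq\Db\,|\beta-\bs|$.
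\end{lemma}
\begin{proof}
We have $h(0)>0$ and $h'(\beta)=-\E[(\xi-\beta)^+]-\beta=-l(\beta)\leq-\Db$. This gives everything except the bounds on $\bs$. These follow from
$\bs=\|(\xi-\bs)^+\|\leq\|\xi\|\leq\bs+\|(\xi-\bs)^+\|=2\bs$.
\end{proof}

Let $\gs:=\bs/3=q(\bs)/l(\bs)$. By \cite[Theorem 1]{spu}, if $\E[D^2]<\infty$ and the sampling frequency is unconstrained, then it is optimal to take sample $k+1$ at the first time $t\geq S_k+D_k$ with $(X_t-X_{S_k})^2\geq\bs$, and
\begin{equation}\label{eq:opt}
\mse=\gs+\Db.
\end{equation}
As in \cite{tst}, we take this value of the benchmark from \cite{spu}. It is the only result on sampling that we quote.

\subsection{Reformulating the Regret}\label{sec:reform}
For any policy in $\Pi_h$, define
\begin{equation}\label{eq:rho}
\rho_j:=\tfrac16\,\E\left[(V_j-\bs)^2-\big((\xi_j-\bs)^+\big)^2\right].
\end{equation}

\begin{lemma}\label{lem:regret}
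For every policy in $\Pi_h$ and all $j,k\geq1$,
\begin{subequations}
\begin{align}
\Delta_k&=\sum_{j=1}^k\rho_j-\Db\,\E[V_k],\label{eq:decomp}\\
\rho_j&\geq\tfrac16\,\E\left[(V_j-\bs)^2\,\mathbb{I}_{(\xi_j\leq\bs)}\right]\geq0,\label{eq:rholb}\\
\Delta_k&\geq\sum_{j=1}^{k-1}\rho_j+\tfrac12\rho_k-2\bs\Db-3\Db^2.\label{eq:regretlb}
\end{align}
\end{subequations}
\end{lemma}
The proof is in Appendix~\ref{app:prelim}. Inequality \eqref{eq:rholb} says that in a frame where the optimal policy would wait, any policy pays the squared error of $V_j$ as an estimate of $\bs$.

\subsection{The Online Algorithm $\pi_{\mathsf{online}}$}\label{sec:alg}
The algorithm of \cite{tst} fixes $\alpha\in(\frac12,1]$, starts from $\gamma_1=0$, and uses the step sizes
\[
\eta_k=\frac{1}{\Dl\,(2+k^\alpha)}.
\]
Frame $k$ has two steps.

\noindent\underline{1. Sampling:} Wait for $W_k=\inf\{w\geq0:(X_{S_k+D_k+w}-X_{S_k})^2\geq3\gamma_k\}$.

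\noindent\underline{2. Update:} Set $\gamma_{k+1}=(\gamma_k+\eta_kY_k)^+$, where $Y_k=\frac16\max\{3\gamma_k,\xi_k\}^2-\gamma_k\max\{3\gamma_k,\xi_k\}$.

In terms of $\beta_k:=3\gamma_k$, continuity of $X$ and completion of the square give
\begin{equation}\label{eq:alg}
V_k=\max\{\xi_k,\beta_k\},\qquad
\beta_{k+1}=\Big(\beta_k+\tfrac{\eta_k}{2}\big[((\xi_k-\beta_k)^+)^2-\beta_k^2\big]\Big)^+.
\end{equation}

\subsection{Theoretical Analysis}\label{sec:theory}
The first four statements concern $\pi_{\mathsf{online}}$ under Assumption~\ref{assu}.

\begin{theorem}\label{thm:as}
With probability 1, $\gamma_k\to\gs$.
\end{theorem}

\begin{theorem}\label{thm:rate}
For every $k\geq1$,
\[
\E\left[(\gamma_k-\gs)^2\right]\leq\frac{24B}{\Dl^2\,(1+k^\alpha)}.
\]
In particular, $\sup_k\E[(\gamma_k-\gs)^2]/\eta_k<\infty$, and the error is $\mathcal{O}(1/k)$ when $\alpha=1$.
\end{theorem}
Both theorems are proved in Appendix~\ref{app:rate}.

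\begin{theorem}\label{thm:mse}
With probability 1,
\[
\lim_{k\to\infty}\frac{1}{S_{k+1}}\int_0^{S_{k+1}}(X_t-\hat X_t)^2\,\mathrm{d}t=\mse.
\]
\end{theorem}
The proof, in Appendix~\ref{app:mse}, uses the strong law of large numbers for martingales.

\begin{corollary}\label{cor:regret}
If $\alpha=1$, then for every $k\geq1$,
\[
-7\sqrt B\leq\Delta_k\leq\frac{35B}{\Dl^2}\ln(k+1).
\]
Replacing $\E[S_{k+1}]$ by $\E[S_k]$ in \eqref{eq:regret}, as in \cite[Corollary 1]{tst}, changes $\Delta_k$ by $\mathcal{O}(1)$.
\end{corollary}
The proof is in Appendix~\ref{app:regret}.

For the converse we assume $B>\Dl^4$, since otherwise $\mathcal{P}$ contains at most one distribution.

\begin{theorem}\label{thm:converse}
Let $d:=B^{1/4}$ and $a:=1-\Dl/d\in(0,1)$. The following hold for every $k\geq1$.
\begin{itemize}
\item[(i)] Every estimator $\hat\gamma$ that is a function of $D_1,\dots,D_k$, the path $X$ and the seed $\omega$ satisfies
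\[
\sup_{\Pd\in\mathcal{P}}\E\left[(\hat\gamma-\gs(\Pd))^2\right]\geq\frac{a^2d^2}{1152\,(k+2)}.
\]
\item[(ii)] Every policy in $\Pi_h$ satisfies
\[
\sup_{\Pd\in\mathcal{P}}\Delta_k\geq\frac{a^3d^2}{1536}\ln\frac{k+2}{3}-7d^2.
\]
\item[(iii)] If the supremum is taken over all bounded delays with mean $\Dl$, with no common bound $B$, then every policy in $\Pi_h$ has $\sup_{\Pd}\Delta_k=+\infty$.
\end{itemize}
\end{theorem}
The proof is in Appendix~\ref{app:converse}. By Corollary~\ref{cor:regret} and part (ii), the minimax regret over $\mathcal{P}$ is $\Theta(\ln k)$, and $\pi_{\mathsf{online}}$ attains this order.

In \cite[Theorem 4]{tst}, the supremum is over all distributions, and the regret bound is $c\sum_{j\leq k}1/j$ with an explicit constant $c\leq1/46656$. Part (iii) gives that inequality for every $k$, while part (ii) is the form that matches the upper bound. For $B=1$ and $\Dl=\frac12$, our hard instances are supported on $[0,1]$, like those of \cite{tst}, and the coefficient of the logarithm is $1/12288$. An additive constant cannot be avoided for delays in $[0,1]$ with mean at least $\frac12$, because there the policy $W_1=0$ has $\Delta_1=\frac12\E[D^2]-(\gs+\Db)\Db<0$.

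The proof in \cite{tst} bounds each frame with its own pair of distributions and then adds the worst cases. This exchanges a supremum with a sum in a direction that is not valid in general. We use one prior for all frames, so no such exchange is needed.

\section{Conclusions}
We gave a short proof that the online sampler of Tang, Sun and Tassiulas converges almost surely and has minimax order-optimal regret. The regret of a frame is controlled, from above and from below, by a squared error in estimating the optimal threshold. The algorithm makes this error $\mathcal{O}(1/k)$ in frame $k$, and under a fixed prior no policy can make it of smaller order. Summing over the frames gives the logarithm in both bounds.

\appendices
\section{Notations and Preliminary Lemmas}\label{app:prelim}
When frame $k$ is fixed, we write $Z_t:=X_{S_k+t}-X_{S_k}$ and $\mathcal{G}_t:=\mathcal{F}^k_{S_k+t}$. Then $Z$ is a Wiener process for $(\mathcal{G}_t)$, and $D_k\leq L_k$ are stopping times. Also, $Z$, $D_k$ and $\mathcal{H}_{k-1}$ are independent. With this notation, $\xi_k=Z_{D_k}^2$ and $V_k=Z_{L_k}^2$. The following identities are standard; compare \cite{spu}.

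\begin{lemma}\label{lem:frame}
For every policy in $\Pi_h$,
\[
\E_k[L_k]=\E_k[V_k],\qquad \E_k[C_k]=\Db\,V_{k-1}+\tfrac16\E_k[V_k^2].
\]
\end{lemma}
\begin{proof}
Write $L=L_k$. Since $\E[L]<\infty$, the martingale $Z_{t\wedge L}$ is bounded in $L^2$, and the first identity is Wald's identity. The process $Z_t^4-6\int_0^tZ_s^2\,\mathrm{d}s$ is also a martingale, so
\[
\E_k[Z_{t\wedge L}^4]=6\,\E_k\left[\int_0^{t\wedge L}Z_s^2\,\mathrm{d}s\right].
\]
As $t\to\infty$, the left side tends to $\E_k[Z_L^4]$. Indeed, it is at most this value by Jensen's inequality, and Fatou's lemma gives the reverse bound. Hence $\E_k[\int_0^LZ_s^2\,\mathrm{d}s]=\frac16\E_k[V_k^2]$, where both sides may be infinite.

Let $J:=X_{S_k}-X_{S_{k-1}}$, with $J:=0$ if $k=1$, so that $J^2=V_{k-1}$. At time $S_k+s$, the estimation error is $J+Z_s$ for $s<D_k$, and $Z_s$ for $D_k\leq s<L$. Therefore
\[
C_k=V_{k-1}D_k+2J\int_0^{D_k}Z_s\,\mathrm{d}s+\int_0^LZ_s^2\,\mathrm{d}s.
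\]
The middle term has conditional mean zero, which proves the second identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
By Lemma~\ref{lem:frame} and \eqref{eq:opt},
\[
\E[C_j-\mse L_j]=\tfrac16\E\left[(V_j-\bs)^2-(\bs)^2\right]+\Db\,\E[V_{j-1}-V_j].
\]
Since $(\bs)^2=\E[((\xi_j-\bs)^+)^2]$, the first term is $\rho_j$. The second term telescopes over $j$, which gives \eqref{eq:decomp}.

In frame $j$, optional stopping gives $\E[Z_{L_j}|\mathcal{G}_{D_j}]=Z_{D_j}$. The function $x\mapsto((x^2-\bs)^+)^2$ is convex, so
\[
\E\left[(V_j-\bs)^2\,\middle|\,\mathcal{G}_{D_j}\right]\geq\big((\xi_j-\bs)^+\big)^2.
\]
The event $\{\xi_j>\bs\}$ thus makes a nonnegative contribution to \eqref{eq:rho}. Dropping it gives \eqref{eq:rholb}.

Finally, $\|V_k-\bs\|^2=6\rho_k+(\bs)^2$, so $\E[V_k]\leq2\bs+\sqrt{6\rho_k}$. Since $\Db\sqrt{6\rho_k}\leq\frac12\rho_k+3\Db^2$, inequality \eqref{eq:regretlb} follows from \eqref{eq:decomp}.
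\end{proof}

\begin{lemma}\label{lem:step}
Let $\beta\geq0$ and $0<\eta\leq1/(2\Dl)$ be constants, and let $T:=\beta+\frac\eta2\left[((\xi-\beta)^+)^2-\beta^2\right]$. Then
\[
\E\left[(T^+-\bs)^2\right]\leq(1-\eta\Dl)^2(\beta-\bs)^2+209B\eta^2.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: Removing the noise.} Let $u:=\E[T]=\beta+\eta h(\beta)$. By \eqref{eq:moments}, $\Var[T]\leq\frac{\eta^2}{4}\E[\xi^4]\leq\frac{105}{4}B\eta^2$ for every $\beta$. The function
\[
x\mapsto(x^+-\bs)^2-x^2=(\bs)^2-2\bs x^+-\big((-x)^+\big)^2
\]
is concave. Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
\E\left[(T^+-\bs)^2\right]\leq(u^+-\bs)^2+\Var[T].
\end{equation}

\textbf{Step 2: The deterministic step.} By Lemma~\ref{lem:root}, the step from $\beta$ to $u$ is in the direction of $\bs$ and has length $\eta|h(\beta)|\geq\eta\Dl|\beta-\bs|$. Note also that $|u^+-\bs|\leq|u-\bs|$.
\begin{itemize}
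\item If the step does not pass $\bs$, then $|u-\bs|\leq(1-\eta\Dl)|\beta-\bs|$.
\item If it passes $\bs$ and $\beta\geq3\bs$, then $u^+\in[0,\bs]$. Hence $|u^+-\bs|\leq\bs\leq\frac12|\beta-\bs|\leq(1-\eta\Dl)|\beta-\bs|$.
\item If it passes $\bs$ and $\beta<3\bs$, then $\beta\leq3\|\xi\|$. Hence \eqref{eq:h} and \eqref{eq:moments} give $|u-\bs|\leq\eta|h(\beta)|\leq\frac92\eta\|\xi\|^2\leq\frac{27}{2}\eta\sqrt B$.
\end{itemize}
In every case, $(u^+-\bs)^2\leq(1-\eta\Dl)^2(\beta-\bs)^2+\frac{729}{4}B\eta^2$. Substitute this in \eqref{eq:jensen} and use $(729+105)/4<209$.
\end{proof}

\section{Proof of Theorems~\ref{thm:as} and~\ref{thm:rate}}\label{app:rate}
Let $n_k:=2+k^\alpha$ and $K:=209B/\Dl^2$. Since $\beta_k$ is $\mathcal{H}_{k-1}$-measurable and $\xi_k$ is independent of $\mathcal{H}_{k-1}$, Lemma~\ref{lem:step} applies to \eqref{eq:alg} and gives
\begin{equation}\label{eq:drift}
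\E_k\left[(\beta_{k+1}-\bs)^2\right]\leq\Big(1-\frac{1}{n_k}\Big)^2(\beta_k-\bs)^2+\frac{K}{n_k^2}.
\end{equation}
We show by induction that
\begin{equation}\label{eq:v}
v_k:=\E\left[(\beta_k-\bs)^2\right]\leq\frac{K}{n_k-1}.
\end{equation}
For $k=1$, we have $v_1=(\bs)^2\leq3\sqrt B\leq K/2$, because $\Dl^2\leq\sqrt B$. If \eqref{eq:v} holds for $k$, then \eqref{eq:drift} and $n_{k+1}\leq n_k+1$ give
\[
v_{k+1}\leq\frac{K(n_k-1)+K}{n_k^2}=\frac{K}{n_k}\leq\frac{K}{n_{k+1}-1}.
\]
Dividing \eqref{eq:v} by $9$ proves Theorem~\ref{thm:rate}.

For Theorem~\ref{thm:as} we use the familiar supermartingale argument \cite{rs}. Since $\alpha>\frac12$, the quantity $M_k:=(\beta_k-\bs)^2+K\sum_{j\geq k}n_j^{-2}$ is finite. By \eqref{eq:drift} it is a nonnegative supermartingale, so it converges almost surely. By \eqref{eq:v}, $\E[M_k]\to0$, so Fatou's lemma shows that the limit is $0$. \qed

\section{Proof of Theorem~\ref{thm:mse}}\label{app:mse}
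We use the following strong law \cite[Theorem 2.18]{hh}. If $T_k$ is integrable and $\mathcal{H}_k$-measurable, and $\sum_kk^{-2}\E_k[T_k^2]<\infty$ almost surely, then $\frac1k\sum_{j\leq k}(T_j-\E_j[T_j])\to0$ almost surely.

\textbf{Step 1: Second moments.} The wait $W_k$ is the exit time of a Wiener process from $(-\sqrt{\beta_k},\sqrt{\beta_k})$. From a starting point $z$, this time has mean $(\beta_k-z^2)^+\leq\beta_k$. So $\E_k[W_k]\leq\beta_k$, and in particular the frames have finite mean by \eqref{eq:v}. By the Markov property,
\[
\E_k[W_k^2]=2\int_0^\infty\E_k[(W_k-t)^+]\,\mathrm{d}t\leq2\beta_k\int_0^\infty\Pr(W_k>t\,|\,\mathcal{H}_{k-1})\,\mathrm{d}t\leq2\beta_k^2.
\]
By the Cauchy--Schwarz inequality, $\E[(\int_0^{D_k}Z_s^2\,\mathrm{d}s)^2]\leq\E[D_k\int_0^{D_k}Z_s^4\,\mathrm{d}s]=\E[D^4]$. Furthermore,
\[
L_k=D_k+W_k,\qquad V_k\leq\xi_k+\beta_k,\qquad C_k\leq2V_{k-1}D_k+2\int_0^{D_k}Z_s^2\,\mathrm{d}s+\beta_kW_k.
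\]
Each $T_k\in\{L_k,V_k,C_k\}$ is therefore integrable and satisfies
\[
\E_k[T_k^2]\leq N_1\left(1+V_{k-1}^2+\beta_k^4\right),
\]
where $N_1$ depends only on $B$. We have $\sup_k\beta_k<\infty$ almost surely by Theorem~\ref{thm:as}, and $\sup_k\E[V_k^2]<\infty$ by \eqref{eq:moments} and \eqref{eq:v}. Thus the strong law applies to all three sequences.

\textbf{Step 2: Limits.} By Lemma~\ref{lem:frame} and \eqref{eq:alg},
\[
\E_k[L_k]=\E_k[V_k]=l(\beta_k),\qquad \E_k[C_k]=\Db\,V_{k-1}+q(\beta_k).
\]
The functions $l$ and $q$ are continuous, and $\beta_k\to\bs$. So the averages of $L_k$ and of $V_k$ both tend to $l(\bs)>0$. It follows that the average of $C_k$ tends to $\Db\,l(\bs)+q(\bs)=\mse\,l(\bs)$. Dividing this average by that of $L_k$ proves the theorem. \qed

\section{Proof of Corollary~\ref{cor:regret}}\label{app:regret}
Put $V_j=\max\{\xi_j,\beta_j\}$ in \eqref{eq:rho}. If $\xi_j\leq\beta_j$, the expression inside the expectation is at most $(\beta_j-\bs)^2$. If $\xi_j>\beta_j$, it equals $((\bs-\xi_j)^+)^2$, which is again at most $(\beta_j-\bs)^2$. Hence $\rho_j\leq v_j/6$. By \eqref{eq:decomp} and \eqref{eq:v} with $\alpha=1$,
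\[
\Delta_k\leq\frac K6\sum_{j=1}^k\frac{1}{j+1}\leq\frac{35B}{\Dl^2}\ln(k+1).
\]
Every distribution in $\mathcal{P}$ has $\Db\leq B^{1/4}$ and $\bs\leq\sqrt3B^{1/4}$, so
\begin{equation}\label{eq:boundary}
2\bs\Db+3\Db^2\leq7\sqrt B.
\end{equation}
The lower bound now follows from \eqref{eq:rholb} and \eqref{eq:regretlb}. Finally, $\E[S_{k+1}]-\E[S_k]=\E[l(\beta_k)]\leq\Db+\E[\beta_k]$, which is bounded by \eqref{eq:v}. \qed

\section{Proof of Theorem~\ref{thm:converse}}\label{app:converse}
\textbf{Step 1: The threshold for a two-valued delay.} Let the delay equal $d$ with probability $p\in(0,1]$, and $0$ otherwise. Call the optimal threshold $b_p$. By \eqref{eq:h},
\[
b_p=\sqrt p\,\psi(b_p),\qquad\text{where }\psi(\beta):=\|(dN^2-\beta)^+\|.
\]
The function $\psi$ is $1$-Lipschitz by the triangle inequality. Lemma~\ref{lem:root} gives $b_p\geq\frac12d\sqrt{3p}$, that is, $\psi(b_p)\geq\frac{\sqrt3}{2}d$. For $p<r\leq1$, it follows that
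\[
\frac{r-p}{2}\cdot\frac{\sqrt3}{2}d\leq(\sqrt r-\sqrt p)\,\psi(b_r)=b_r-b_p+\sqrt p\,\big(\psi(b_p)-\psi(b_r)\big)\leq2|b_r-b_p|.
\]
Therefore
\begin{equation}\label{eq:lip}
|b_r-b_p|\geq\tfrac{\sqrt3}{8}\,d\,|r-p|.
\end{equation}

\textbf{Step 2: The prior.} Let $\Theta$ be uniform on $[0,1]$. Given $\Theta$, let $I_1,I_2,\dots$ be i.i.d.\ Bernoulli$(\Theta)$. Let $A_1,A_2,\dots$ be i.i.d.\ Bernoulli$(a)$ and independent of these variables. Take all of them independent of $(X,\omega)$, and set
\[
D_j:=d\,(1-A_jI_j).
\]
Given $\Theta$, the delays are i.i.d.\ as in Step 1, with $p=1-a\Theta$. Their mean is at least $(1-a)d=\Dl$ and their fourth moment is at most $d^4=B$, so their distribution is in $\mathcal{P}$. Write $b(\Theta):=b_{1-a\Theta}$. In Steps 2 and 3, expectations include the average over $\Theta$.

Let $\mathcal{K}_j$ be the $\sigma$-field generated by $X$, $\omega$, all the $A_i$, and $I_1,\dots,I_j$. The sum $s:=I_1+\dots+I_j$ is uniform on $\{0,\dots,j\}$. Given $\mathcal{K}_j$, the parameter $\Theta$ has the Beta$(s+1,j-s+1)$ distribution. Its conditional variance $\sigma_j^2$ satisfies
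\begin{equation}\label{eq:beta}
\sigma_j^2=\frac{(s+1)(j-s+1)}{(j+2)^2(j+3)},\qquad \E[\sigma_j^2]=\frac{1}{6(j+2)},
\end{equation}
where we used $\sum_{s=0}^j(s+1)(j-s+1)=\binom{j+3}{3}$.

A variance is half the mean squared difference of two independent copies. So \eqref{eq:lip} shows that every $\mathcal{K}_j$-measurable $T$ satisfies
\begin{equation}\label{eq:bayes}
\E\left[(T-b(\Theta))^2\,\middle|\,\mathcal{K}_j\right]\geq\Var[b(\Theta)\,|\,\mathcal{K}_j]\geq\frac{3a^2d^2}{64}\,\sigma_j^2.
\end{equation}

\textbf{Step 3: Parts (i) and (ii).} Take $j=k$ and $T=3\hat\gamma$ in \eqref{eq:bayes}, and use \eqref{eq:beta}. Since a supremum is at least an average, part (i) follows.

For part (ii), both $V_j$ and the event $\{D_j=0\}=\{A_jI_j=1\}$ are $\mathcal{K}_j$-measurable, and $\xi_j=0$ on this event. Replacing every $I_i$ by $1-I_i$ preserves their joint distribution and leaves $\sigma_j^2$ unchanged. Hence $\E[\sigma_j^2A_jI_j]=\frac a2\E[\sigma_j^2]$. By \eqref{eq:rholb} and \eqref{eq:bayes}, the average of $\rho_j$ over the prior is at least
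\[
\tfrac16\,\E\left[(V_j-b(\Theta))^2A_jI_j\right]\geq\frac16\cdot\frac{3a^2d^2}{64}\cdot\frac{a}{12(j+2)}=\frac{a^3d^2}{1536\,(j+2)}.
\]
Now average \eqref{eq:regretlb} over the prior, and use $\rho_k\geq0$ and \eqref{eq:boundary}:
\[
\sup_{\Pd\in\mathcal{P}}\Delta_k\geq\frac{a^3d^2}{1536}\sum_{j=1}^{k-1}\frac{1}{j+2}-7d^2\geq\frac{a^3d^2}{1536}\ln\frac{k+2}{3}-7d^2.
\]

\textbf{Step 4: Part (iii).} Let the delay equal $\Dl/p$ with probability $p\in(0,1)$, and $0$ otherwise. Its mean is $\Dl$. By Lemma~\ref{lem:root}, $\bs\geq\frac12\Dl\sqrt{3/p}$, which tends to infinity as $p\to0$.

On the event $\{D_1=0\}$, the variable $V_1$ is a fixed function of $(X,\omega)$. So $m:=\E[V_1|D_1=0]$ does not depend on $p$, and it is finite because $\E[V_1]=\E[L_1]<\infty$. By \eqref{eq:regretlb}, \eqref{eq:rholb} and Jensen's inequality, for every $k\geq1$,
\[
\Delta_k\geq\tfrac12\rho_1-2\bs\Dl-3\Dl^2\geq\frac{1-p}{12}(m-\bs)^2-2\bs\Dl-3\Dl^2.
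\]
The right side tends to $+\infty$ as $p\to0$. \qed

\end{document}
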